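\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Dispersionful Versions of WDVV Associativity Systems in Arbitrary Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.V. Pavlov and N.M. Stoilov found a three-component bi-Hamiltonian system
depending on a parameter $\epsilon$. Its high-frequency limit
($\epsilon\to\infty$) is the WDVV associativity equation in dimension $N=3$,
and its dispersionless limit ($\epsilon\to0$) is semi-Hamiltonian.

We construct such an intermediate hierarchy for every $N\geq3$ and every
metric with isotropic unit. It has $N(N-1)/2$ components, a Lax
representation and two compatible local Hamiltonian operators. Its
high-frequency limit is the complete set of WDVV equations. Its
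dispersionless limit is the dispersionless Yajima--Oikawa hierarchy with
$N-2$ short waves, extended by matrix Hopf equations. Solutions with analytic
data converge in both limits. We also prove that the WDVV pair of operators
can be completed by local lower order terms to a pair with a semisimple
dispersionless limit if and only if $N\leq4$.
\end{abstract}

\tableofcontents

\bigskip
keywords: WDVV equations, Poisson pencil, high-frequency limit,
dispersionless limit, Yajima--Oikawa hierarchy, semisimplicity.

\section{Introduction}

The long-wave and short-wave limits of an integrable system can be of quite
different nature. The Camassa--Holm equation, for instance, lies between the
Hopf and the Hunter--Saxton equations. M.V. Pavlov and N.M. Stoilov \cite{PS}
discovered that the nondiagonalizable system
\begin{equation}
a_y^1=a_z^2,\qquad a_y^2=a_z^3,\qquad a_y^3=[(a^2)^2-a^1a^3]_z,  \label{three}
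\end{equation}
which is the simplest WDVV associativity equation \cite{Dubr,FM}, is the
short-wave end of a similar family. Their \emph{intermediate} system is
bi-Hamiltonian and has the same semi-Hamiltonian dispersionless limit as the
Yajima--Oikawa system.

System (\ref{three}) corresponds to $N=3$ primary fields. In dimension $N$
the WDVV equations form $N-2$ hydrodynamic type systems with
\begin{equation*}
n=N(N-1)/2
\end{equation*}
components. Compatible homogeneous Hamiltonian operators of first and third
order were found for $N=3$ in \cite{FM,FGMN,VV} and for $N=4$ in
\cite{FM4,PV}. Further examples with $N=4,5$ are given in \cite{LOV}.
S. Opanasenko and R. Vitolo \cite{OV} obtained the third order operator for
all $N$, and a compatible first order operator is conjectured in
\cite{VV,OV}. These works concern the undeformed equations. To our
knowledge, no dispersionful version has been found for any $N>3$.

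We assume that the unit is isotropic, $\eta_{11}=0$. This holds for
(\ref{three}) and for the standard antidiagonal metric. Otherwise the metric
$\eta$ and the direction of the spatial variable are arbitrary. We prove the
following.

1. For every $N\geq3$ there is an $n$-component hierarchy with a Lax
representation and a compatible pair of local Hamiltonian operators
\begin{equation}
P_1,\qquad P_2=Q_1+\epsilon Q_2+\epsilon^2R.  \label{pair}
\end{equation}
Here $P_1,Q_1,Q_2,R$ are homogeneous of degrees $1,1,2,3$ (Theorems 1 and 2).
For $N=3$ it contains the system of \cite{PS}.

2. As $\epsilon\to\infty$, its first $N-2$ nontrivial flows become
\emph{all} the WDVV equations (Theorem 3).

3. As $\epsilon\to0$, it becomes a matrix extension of the dispersionless
multicomponent Yajima--Oikawa hierarchy (Theorem 4). For $N=4$, as for $N=3$,
the limit is semi-Hamiltonian and the pair $(P_1,Q_1)$ is semisimple
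(Theorem 5).

4. For $N\geq5$ \emph{no} compatible pair (\ref{pair}) with the same $P_1$
and $R$ has a semisimple dispersionless limit (Theorem 6).

Section~\ref{sec:wdvv} gives a matrix form of the WDVV equations and defines
$P_1$. Section~\ref{sec:version} deforms the linear problem and derives
$P_2$. The hierarchy and its high-frequency limit are the subject of
Section~\ref{sec:inter}, and the dispersionless limit is computed in
Section~\ref{sec:less}. Section~\ref{sec:other} contains the obstruction for
$N\geq5$.

\section{Hamiltonian Structure of WDVV Systems in Dimension $N$}
\label{sec:wdvv}

Let $V=\mathbb{C}^N$ carry the nondegenerate symmetric form
$(\cdot,\cdot)=\eta$, and let $e$ be the unit, $(e,e)=0$. Choose $f$ with
$(f,f)=0$, $(e,f)=1$, and put $W=\{e,f\}^\perp$. For an operator $X$ on $V$,
denote by $X^\dagger$ its transpose with respect to $\eta$ and by $\bar X$
its block $W\to W$. For vectors $a,b$, let $ab^\dagger$ be the operator
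$y\mapsto(b,y)a$.

A potential $F$ on $V$ defines symmetric operators $C_y$ by
$(C_yy',y'')=\partial_y\partial_{y'}\partial_{y''}F$. The WDVV equations say
that $C_e=I$ and that all $C_y$ commute. Quasihomogeneity is not imposed. Fix
$v\notin\mathbb{C}e$, and put $\partial_x=\partial_v$, $C=C_v$. Adding a
multiple of $e$ to $v$ only shifts $C$ by a constant scalar, so we assume
$(f,v)=0$. The field $C$ takes values in the $n$-dimensional affine space
\begin{equation*}
\mathcal{M}=\{C=C^\dagger:\ Ce=v\}.
\end{equation*}
Its affine coordinates are $A=\bar C$, $b\in W$ and $c\in\mathbb{C}$, where
$Cf=b+ce$. For (\ref{three}) these are $a^1,a^2,a^3$. Note that $\tr C=\tr A$.

The tangent space of $\mathcal{M}$ is $T=\{X=X^\dagger:Xe=0\}$. A symmetric
operator $S$ defines the covector $\pi S\in T^*$, $X\mapsto\tr SX$. The kernel
of $\pi$ is
\begin{equation*}
T^\perp=\{ey^\dagger+ye^\dagger:\ y\in V\}.
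\end{equation*}
The following facts are immediate from $(e,e)=0$.

(i) $\tr XY=\tr\bar X\bar Y$ for $X,Y\in T$.

(ii) A traceless element of $T^\perp$ belongs to $T$ and has zero $W$-block.

(iii) Every covector has a traceless representative, because
$ef^\dagger+fe^\dagger\in T^\perp$ has trace $2$.

Call $C$ \emph{regular} if $e$ is cyclic for $C$ and the eigenvalues
$u_1,\dots,u_N$ are distinct. Then for each $y\in V$ there is exactly one
operator $Z(y)$ with
\begin{equation*}
[C,Z(y)]=0,\qquad Z(y)e=y.
\end{equation*}
It is a polynomial in $C$, hence symmetric. We write $E_{ij}$ for the matrix
units in an orthonormal eigenbasis of $C$, so that $du_i(X)=\tr E_{ii}X$.

\medskip
\textbf{Lemma 1}: \textit{Regular matrices form a nonempty Zariski open subset
of $\mathcal{M}$. On this subset}
\begin{equation*}
\Phi:T\to\mathfrak{so}(V),\qquad\Phi X=[C,X],
\end{equation*}
\textit{is invertible, and $C\mapsto(u,A)$ is a local diffeomorphism to the
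hyperplane $\sum u_i=\tr A$.}

\textbf{Proof}: For generic $u_i$ there are nonzero numbers $\eta_i$ with
\begin{equation*}
\sum\eta_i=0,\qquad\sum\eta_iu_i=(e,v),\qquad\sum\eta_iu_i^2=(v,v).
\end{equation*}
For $N\geq4$ this holds because the homogeneous system has the solution
$\eta_i=\prod_{l\neq i}(u_i-u_l)^{-1}$. For $N=3$ the number $\eta_1$ is a
nonzero multiple of $(v,v)-(u_2+u_3)(e,v)$, similarly for $\eta_2,\eta_3$,
and $(e,v)$, $(v,v)$ cannot both vanish. By Witt's theorem some isometry
$(\mathbb{C}^N,\diag\eta_i)\to V$ sends $(1,\dots,1)$ to $e$ and
$(u_1,\dots,u_N)$ to $v$. It carries $\diag u_i$ to a regular matrix.

An operator which commutes with $C$ and kills a cyclic vector is zero. Since
$\dim T=\dim\mathfrak{so}(V)$, the map $\Phi$ is invertible.

Split a symmetric $S$ as $S=Z+Y$, where $Z=Z(Se)$ and $Y\in T$. If $z_i$ are
the eigenvalues of $Z$, then by (i)
\begin{equation}
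\pi S=\sum z_i\,du_i+\tr(\bar Y\,dA),\qquad\tr S=\sum z_i+\tr\bar Y.
\label{split}
\end{equation}
So $du_i$ and $dA$ span $T^*$. The hyperplane has dimension $n$, which proves
the last claim. $\square$

\medskip
From now on $C$ is regular. Then $C_y=Z(y)$, and the WDVV equations give
\begin{equation}
\partial_yC=\partial_xZ(y),\qquad y\in V.  \label{wdvv}
\end{equation}
The cases $y=e$ and $y=v$ are trivial, which leaves $N-2$ systems.

Conversely, let $C$ solve (\ref{wdvv}), and put $Z=Z(y)$, $Z'=Z(y')$. The
operator $G=\partial_yZ'-\partial_{y'}Z$ lies in $T$. Differentiating
$[C,Z]=[C,Z']=0$ gives $[C,G]=-\partial_x[Z,Z']=0$, so $G=0$. The tensor
$(Z(y)y',y'')$ is totally symmetric, because $Z(y)y'=Z(y)Z(y')e$. Hence it
consists locally of the third derivatives of a potential. Thus (\ref{wdvv})
is equivalent to the complete set of WDVV equations.

The constant metric
\begin{equation}
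\sum du_i^2-\tr(dA^2)  \label{metric}
\end{equation}
is nondegenerate on the hyperplane $\sum u_i=\tr A$, since the normal vector
$(1,\dots,1;I)$ has square $N-(N-2)=2$. We define $P_1$ as its
Dubrovin--Novikov operator \cite{DN}. The idea of taking eigenvalues as flat
coordinates is due to E.V. Ferapontov and O.I. Mokhov \cite{FM,FM4}. If
$\tr S=0$, the vector $(z_i;-\bar Y)$ is tangent to the hyperplane by
(\ref{split}). Therefore the vector $P_1\pi S$ has the components
\begin{equation}
\delta u_i=\partial_xz_i,\qquad\delta A=-\partial_x\bar Y.  \label{P1}
\end{equation}

\section{The Dispersionful Version and its Poisson Pencil}
\label{sec:version}

Let $D=ef^\dagger-fe^\dagger$. This skew operator acts on $e,W,f$ as
$1,0,-1$. Consider the linear problem
\begin{equation}
\epsilon\Psi_x=(D+\lambda C)\Psi.  \label{lax}
\end{equation}
For (\ref{three}) it is the linear problem of \cite{PS}, up to a scalar
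factor in $\Psi$ and a rescaling of $\lambda$. Put
\begin{equation*}
\nabla=\epsilon\partial_x-\ad D,\qquad\nu=\lambda^2.
\end{equation*}
The operator $\nabla$ preserves $\mathfrak{so}(V)$, $T$ and $T^\perp$, so it
also acts on covectors. Moreover
$\overline{\nabla X}=\epsilon\partial_x\bar X$. Only these properties are
used in this Section, so \emph{all its statements remain true with $D$
replaced by $0$}.

The adjoint of $\Phi$ for the trace forms is $\Phi^*K=-\pi[C,K]$. Hence a
covector $s(x)$ determines $K\in\mathfrak{so}(V)$ and $U\in T$ by
\begin{equation}
\pi[C,K]=\nabla s,\qquad[C,U]=\nabla K.  \label{KU}
\end{equation}
We define the differential operators $P_2$ and $\Pi$ by
\begin{equation}
\epsilon P_2s=-\nabla U=\nabla\,\Phi^{-1}\,\nabla\,(\Phi^*)^{-1}\,\nabla s,
\qquad\Pi=\epsilon(P_2-\nu P_1).  \label{P2}
\end{equation}
The coefficient of $\epsilon^2$ in $P_2$ is
\begin{equation*}
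R=\partial_x\,\Phi^{-1}\,\partial_x\,(\Phi^*)^{-1}\,\partial_x.
\end{equation*}
This is the third order WDVV operator \cite{FGMN,PV,OV}, with the Monge
metric $\tr([C,dC]^2)$. If $D$ is replaced by $0$, then $P_2=\epsilon^2R$.

\medskip
\textbf{Lemma 2}: \textit{Let $S=Z+Y$ be a traceless representative of $s$,
split as in (\ref{split}). Then}
\begin{equation}
\epsilon P_1s=\nabla Z-[C,K],  \label{P1b}
\end{equation}
\textit{and $M=U+\lambda K+\lambda^2Z$ satisfies}
\begin{equation}
\nabla M-\lambda[C,M]=-\Pi s.  \label{key}
\end{equation}

\textbf{Proof}: The operator $\nabla S-[C,K]$ is traceless and lies in
$T^\perp$. By (ii) it belongs to $T$ and has zero $W$-block. Subtracting
$\nabla Y$, we see that $\nabla Z-[C,K]$ belongs to $T$ and has the $W$-block
$-\epsilon\partial_x\bar Y$. Since $E_{ii}$ commutes with $C$ and $Z$, the
value of $du_i$ on this vector is
$\epsilon\tr(E_{ii}Z_x)=\epsilon\partial_xz_i$. Comparison with (\ref{P1})
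gives (\ref{P1b}). Now (\ref{key}) follows from (\ref{KU}), (\ref{P2}) and
(\ref{P1b}) by collecting powers of $\lambda$. $\square$

\medskip
\textbf{Theorem 1}: \textit{The operator $P_2$ has the form (\ref{pair}), and
$P_2-\nu P_1$ is Hamiltonian for all $\epsilon$ and $\nu$.}

\textbf{Proof}: In (\ref{P2}) the coefficient of $\epsilon^j$ in
$\epsilon P_2$ is homogeneous of degree $j$. We must show that it vanishes
for $j=0$. At $\epsilon=0$ the vector $X=-\nabla U=[D,U]$ has $\bar X=0$. By
(\ref{key}) it equals $[D+\lambda C,M]$. So $\tr X(D+\lambda C)^l=0$ for all
$l$ and $\lambda$, whence $\tr XC^l=0$ and $du_i(X)=0$. By Lemma 1, $X=0$.

The Jacobi identity follows by Dirac reduction. On pairs of fields
$(\mathcal{C},\mathcal{A})$, with $\mathcal{C}\in\mathfrak{gl}(V)$ and
$\mathcal{A}$ symmetric on $W$, consider the operator
\begin{equation*}
\mathcal{P}(M,G)=(\nabla M-\lambda[\mathcal{C},M],\ -\epsilon\partial_xG).
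\end{equation*}
It is Hamiltonian, being the direct sum of the Lie--Poisson operator of an
affine Lie algebra and a constant operator. Embed $\mathcal{M}$ as the affine
subspace $\{(C,\bar C)\}$. Given $s$, take $M$ from Lemma 2 and
$G=\nu\bar Y-\bar U$. The symmetric part of $M$ is $\nu S+(U-\nu Y)$. By (i),
the covector $(M,G)$ therefore restricts to $\nu s$ on $\mathcal{M}$. By
(\ref{P1}) and (\ref{P2}), the $W$-block of $\Pi s$ is $\epsilon\partial_xG$.
So by (\ref{key})
\begin{equation*}
\mathcal{P}(M,G)=-(\Pi s,\overline{\Pi s}),
\end{equation*}
and this vector is tangent to $\mathcal{M}$.

Let $\nu\neq0$. Extend each local functional $H$ on $\mathcal{M}$ to a
functional $\tilde H$, affine in the transversal coordinates, whose gradient
along $\mathcal{M}$ is $\nu^{-1}(M,G)$ with $s=\delta H$. The bracket of $H$
and $H'$ defined by $-\Pi/\nu$ is then the restriction of
$\{\tilde H,\tilde H'\}_{\mathcal{P}}$. The same holds for double brackets,
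because the Hamiltonian vector fields of the extensions are tangent to
$\mathcal{M}$. So $P_2-\nu P_1$ is Hamiltonian for $\epsilon\nu\neq0$, and by
continuity for all values. $\square$

\medskip
\textbf{Lemma 3}: \textit{Let $S,S'$ be symmetric and $K,K'$ skew.}

(a) \textit{If $\nabla S=[C,K]$, then $\epsilon P_1\pi S=\nabla(Z(Se)-S)$.}

(b) \textit{If also $\nabla S'=[C,K']$ and $\nabla K'=[C,S]$, then
$P_2\pi S'=P_1\pi S$.}

(c) \textit{If $\nabla M=\lambda[C,M]$, then $\Pi\,\pi(M+M^\dagger)=0$. For
$\lambda\neq0$ the covector $\pi(M+M^\dagger)$ can vanish identically only
if $M$ is scalar.}

\textbf{Proof}: (a) Here $\tr S$ is constant. Passing to the traceless
representative in (iii) changes $Z(Se)$ by a constant scalar. So the claim is
(\ref{P1b}).

(b) For $s=\pi S'$ the solution of (\ref{KU}) is $K'$ and $U=S-Z(Se)$.

(c) The operators $S=M+M^\dagger$ and $K=M-M^\dagger$ satisfy
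$\nabla S=\lambda[C,K]$ and $\nabla K=\lambda[C,S]$. So (b) gives
$P_2\pi S=\nu P_1\pi S$. If $\pi S=0$, then $\Phi^*K=0$, so $K=0$ and
$[C,S]=0$. Also $Se\in\mathbb{C}e$, since $S\in T^\perp$. Hence $S=2M$ is
scalar. $\square$

\medskip
Taking $D=0$ in (a), we obtain for every \emph{constant} $S$
\begin{equation}
P_1\pi S=\partial_xZ(Se).  \label{const}
\end{equation}
Thus the WDVV systems (\ref{wdvv}) are the flows of $P_1$ with linear
Hamiltonians.

\section{The Intermediate Hierarchy in Dimension $N$}
\label{sec:inter}

Fix a regular matrix $C^0$. The phase space consists of regular $C(x)$,
$x\in\mathbb{R}$, with $C-C^0$ in the Schwartz class. For $\epsilon>0$ the
operators $(d\pm\epsilon\partial_x)^{-1}$, $d=1,2$, are well defined on sums
of constants and Schwartz functions. A superscript $0$ denotes the value at
infinity.

\subsection{Conservation Laws and Commuting Flows}

We look for series $\psi=e+\sum_{k\geq1}\lambda^k\psi_k$ with $(f,\psi_k)=0$
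and $r=1+\sum_{k\geq1}\lambda^kr_k$ such that
\begin{equation}
\epsilon\psi_x=(D+\lambda C-r)\psi.  \label{ric}
\end{equation}
With $\psi_0=e$ this means
\begin{equation}
r_k=(f,C\psi_{k-1}),\qquad
(\epsilon\partial_x+1-D)\psi_k=C\psi_{k-1}-\sum_{j=1}^kr_j\psi_{k-j}.
\label{rec}
\end{equation}
The last right-hand side lies in $f^\perp=W\oplus\mathbb{C}f$, where $1-D$
has the eigenvalues $1$ and $2$. So there is a unique solution.

Exchanging $e$ with $f$ and $\epsilon$ with $-\epsilon$, we get series
$\chi=f+O(\lambda)$ and $\hat r$ with
$\epsilon\chi_x=(D-\lambda C+\hat r)\chi$. Then
$\tilde\chi=\chi/(\chi,\psi)$ satisfies
$\epsilon\tilde\chi_x=(D-\lambda C+r)\tilde\chi$. Consequently
\begin{equation*}
M=\psi\tilde\chi^\dagger=\sum_{k\geq0}\lambda^kM_k
\end{equation*}
solves $\nabla M=\lambda[C,M]$. Put $S_k=M_k+M_k^\dagger$ and
$K_k=M_k-M_k^\dagger$, both being zero for $k<0$. Then
\begin{equation}
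\nabla S_k=[C,K_{k-1}],\qquad\nabla K_k=[C,S_{k-1}].  \label{chain}
\end{equation}
Varying (\ref{ric}) and pairing with $\tilde\chi$ gives
\begin{equation}
\delta r=\lambda\tr(M\,\delta C)-\epsilon(\tilde\chi,\delta\psi)_x.
\label{var}
\end{equation}
Hence the functionals
\begin{equation*}
H_k=2\int(r_{k+1}-r_{k+1}^0)\,dx,\qquad k\geq1,
\end{equation*}
have the gradients $\delta H_k=\pi S_k$.

\medskip
\textbf{Theorem 2}: \textit{The $H_k$ are in involution for both brackets and
generate commuting bi-Hamiltonian flows}
\begin{equation}
C_{t_k}=P_1\,\delta H_k=P_2\,\delta H_{k+2},\qquad k\geq1.  \label{flows}
\end{equation}
\textit{The $k$th flow is the compatibility condition of (\ref{lax}) with
$\epsilon\Psi_{t_k}=L_k\Psi$, where}
\begin{equation*}
L_k=\lambda Z(S_ke)+K_{k-1}+\lambda^{-1}S_{k-2}+\lambda^{-2}K_{k-3}+\dots
\end{equation*}

\textbf{Proof}: By (\ref{chain}) and Lemma 3(b),
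$P_2\pi S_{k+2}=P_1\pi S_k$ for all integers $k$. Since $\pi S_0=0$, we may
put $H_k=0$ for $k\leq0$. The gradients have equal limits at $\pm\infty$, so
there are no boundary terms in Magri's argument \cite{Magri}:
\begin{equation*}
\{H_i,H_j\}_1=\{H_i,H_{j+2}\}_2=\{H_{i-2},H_{j+2}\}_1=\dots=0.
\end{equation*}
The compatibility condition is
$\epsilon\lambda C_{t_k}=\nabla L_k-\lambda[C,L_k]$. By (\ref{chain}) its
right-hand side telescopes to $\lambda\nabla(Z(S_ke)-S_k)$. By Lemma 3(a) this
equals $\epsilon\lambda P_1\pi S_k$. $\square$

\subsection{An Explicit Form of the First Flow}

One finds $2r_2=\frac12(\tr C^2-\tr A^2)$. This is the momentum density of
(\ref{metric}), so $t_1=x$.

For brevity we write the next flow only for $(e,v)=0$. From (\ref{rec}) its
Hamiltonian density is
\begin{equation*}
2r_3=(v,v)c+2\left(b,(1+\epsilon\partial_x)^{-1}Av\right).
\end{equation*}
Define $W$-valued fields $g,q$ by $g+\epsilon g_x=Av$ and
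$q-\epsilon q_x=b$. A traceless representative of $\delta H_2$ is
\begin{equation*}
(v,v)ff^\dagger+fg^\dagger+gf^\dagger+qv^\dagger+vq^\dagger
-(q,v)(ef^\dagger+fe^\dagger).
\end{equation*}
By (\ref{P1}) the flow is
\begin{equation}
u_{i,t}=z_{i,x},\qquad A_t=(\bar Z-qv^\dagger-vq^\dagger)_x,\qquad
Z=Z\big((v,v)f+g-(q,v)e\big).  \label{first}
\end{equation}

\textbf{Remark}: In the case of (\ref{three}), write $(A,b,c)=(w^1,w^2,w^3)$.
The density becomes $w^3+2w^2(1+\epsilon\partial_x)^{-1}w^1$, and
(\ref{metric}) becomes $-2\sum_{i<j}du_idu_j$. These are the Hamiltonian
density and the metric of \cite{PS}. So (\ref{first}) is then their
intermediate system.

\subsection{All WDVV Equations as a High-Frequency Limit}

Introduce the rational function
\begin{equation}
\mu(p)=\frac{\det(p-C)}{\det(p-A)}=p^2-2w+O(p^{-1}),\qquad
w=\frac14(\tr C^2-\tr A^2).  \label{mu}
\end{equation}
Let $\Omega_k(p)$ be the polynomial part of $\mu^{k/2}$ at $p=\infty$. It is
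monic of degree $k$. In particular $\Omega_1=p$ and $\Omega_2=p^2-2w$.

\medskip
\textbf{Lemma 4}: \textit{At $\epsilon=0$ the splitting $S_k=Z_k+Y_k$ of
(\ref{split}) has $Z_k=\Omega_k(C)$ and $\bar Y_k=-\Omega_k(A)$.}

\textbf{Proof}: The determinant $\det(p-C-\zeta D)$ is even in $\zeta$ by
transposition, and quadratic in $\zeta$ because $D$ has rank two. It
therefore equals
\begin{equation}
\det(p-C)-\zeta^2\det(p-A).  \label{curve}
\end{equation}
At $\epsilon=0$ the series $r$ is an eigenvalue of $D+\lambda C$. With
$\zeta=1/\lambda$ this gives $r=\lambda p(\zeta)$, where $p(\zeta)$ is inverse
to $\zeta=\mu^{1/2}(p)$. Put $S=M+M^\dagger$. By (\ref{var}), $\pi S=2dp$.
Differentiating $\ln\mu(p)=2\ln\zeta$ at fixed $\zeta$, and using
$2\mu/\mu_p=\zeta p'$, we obtain
\begin{equation*}
\pi S=\zeta p'\left(\sum\frac{du_i}{p-u_i}-\tr\big((p-A)^{-1}dA\big)\right).
\end{equation*}
The only relation between these differentials is $\sum du_i-\tr dA=0$. The
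second formula in (\ref{split}) fixes this freedom, and it is satisfied by
the displayed coefficients, since $\zeta p'\mu_p/\mu=2=\tr S$. Hence
$Z=\zeta p'(p-C)^{-1}$ and $\bar Y=-\zeta p'(p-A)^{-1}$. Finally, the
coefficient of $\zeta^{-k}$ in $\zeta p'/(p-u)$ is
$\frac1{2\pi i}\oint\mu^{k/2}\frac{dp}{p-u}=\Omega_k(u)$, the integral being
taken over a large circle. $\square$

\medskip
\textbf{Theorem 3}: \textit{Let $y_k$ be the value of $\Omega_k(C)e$ at
$C=C^0$. As $\epsilon\to\infty$, the right-hand side of (\ref{flows})
converges, uniformly in $x$ with all derivatives, to that of}
\begin{equation}
C_{t_k}=\partial_xZ(y_k).  \label{high}
\end{equation}
\textit{The vectors $e,\ y_1=v,\ y_2,\dots,y_{N-1}$ form a basis of $V$. Thus
the limits of the flows $t_2,\dots,t_{N-1}$ are the complete WDVV equations
(\ref{wdvv}). Moreover $\epsilon^{-2}P_2\to R$.}

\textbf{Proof}: Consider the Banach algebra of functions
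$g=g^0+\int\hat g(\xi)e^{i\xi x}d\xi$ with the norm
\begin{equation}
|g^0|+\int\omega(\xi)|\hat g(\xi)|\,d\xi,  \label{norm}
\end{equation}
where $\omega=(1+|\xi|)^l$. On it the operators
$(d\pm\epsilon\partial_x)^{-1}$ have norm at most $1$. By dominated
convergence they are strongly continuous in $\epsilon\in[0,\infty]$. Their
limits are $g\mapsto g/d$ at $\epsilon=0$ and $g\mapsto g^0/d$ at
$\epsilon=\infty$.

By induction in (\ref{rec}), the coefficients of $\psi$ and $\chi$, and hence
the $S_k$, are continuous in $\epsilon\in[0,\infty]$. At $\epsilon=\infty$
they are the constants obtained from the recursion with $C=C^0$ and
$\epsilon=0$. By Lemma 4, $S_k^0e=y_k$. Since $P_1$ does not depend on
$\epsilon$ and $l$ is arbitrary, (\ref{const}) gives (\ref{high}). The
vectors form a basis because $\Omega_k$ is monic of degree $k$ and $e$ is
cyclic for $C^0$. The last claim follows from Theorem 1. $\square$

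\medskip
The proof defines the right-hand side of (\ref{flows}) on the closed interval
$0\leq\epsilon\leq\infty$. Both limits also hold for solutions. Let
$\|\cdot\|_\rho$ be the norm (\ref{norm}) with $\omega=e^{\rho|\xi|}$.

\medskip
\textbf{Proposition}: \textit{Let the initial datum $C_{\mathrm{in}}$ lie in
the phase space and have a finite norm $\|\cdot\|_{\rho_0}$ for some
$\rho_0>0$. Then any finite linear combination of the flows (\ref{flows}) has
a solution on a time interval independent of $\epsilon$. This solution
depends continuously on $\epsilon\in[0,\infty]$, uniformly in $x$ and $t$.}

\textbf{Proof}: By (\ref{P1b}), the coefficients of $P_1$ are polynomial in
$C$ and the inverse of $\det(e,Ce,\dots,C^{N-1}e)$. After decreasing
$\rho_0$, Wiener's lemma makes this determinant invertible in the algebra at
$C_{\mathrm{in}}$, and hence near it. The $S_k$ are polynomial maps with
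bounds independent of $\epsilon$, and $P_1$ contains one derivative. So the
right-hand side $\mathcal{F}_\epsilon$ satisfies
\begin{equation*}
\|\mathcal{F}_\epsilon(C)-\mathcal{F}_\epsilon(C')\|_{\rho'}\leq
\frac{L\|C-C'\|_\rho}{\rho-\rho'},\qquad
\|\mathcal{F}_\epsilon(C_{\mathrm{in}})\|_{\rho'}\leq\frac{L}{\rho_0-\rho'}
\end{equation*}
for $\rho'<\rho\leq\rho_0$, in balls of a fixed radius around
$C_{\mathrm{in}}$, with $L$ independent of $\epsilon$. Under these hypotheses
the abstract Cauchy--Kovalevskaya theorem \cite{Nish} gives a solution
$C_\epsilon$ in the $\rho$-ball for $|t|<a(\rho_0-\rho)$. The constant $a$
depends only on $L$, $\rho_0$ and the radius.

Fix $\rho_1<\rho_0$ and let $\epsilon\to\epsilon_0$. By strong continuity,
the difference $J=C_\epsilon-C_{\epsilon_0}$ obeys
\begin{equation*}
\|J(t)\|_{\rho'}\leq o(1)+\frac{L}{\rho-\rho'}
\left|\int_0^t\|J\|_\rho\,dt\right|,\qquad\rho'<\rho\leq\rho_1.
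\end{equation*}
Let $\theta_j(\rho',t)=\big(\exp(1)L|t|/(\rho_1-\rho')\big)^j$. Iterating
this inequality $j$ times with equal steps in $\rho$ bounds
$\|J(t)\|_{\rho'}$ by $o(1)$ times a constant depending on $j$, plus
$\mathrm{const}\cdot\theta_j$. On a fixed small time interval $\theta_j\to0$
as $j\to\infty$. Letting first $\epsilon\to\epsilon_0$ and then $j\to\infty$
gives $J\to0$. $\square$

\section{The Dispersionless Limit of the Intermediate Hierarchy}
\label{sec:less}

\subsection{A Matrix Extension of the Yajima--Oikawa Hierarchy}

At a generic point write $A=O\diag(a_l)O^{-1}$, with $O$ orthogonal and
$a_1,\dots,a_{N-2}$ distinct. Put $\vartheta=O^{-1}dO$. The function
(\ref{mu}) takes the form
\begin{equation}
\mu=p^2-2w+\sum_{l=1}^{N-2}\frac{\gamma_l}{p-a_l}.  \label{yo}
\end{equation}
This is the dispersionless limit of the Lax operator
$\partial_x^2-2w+\sum m_l\partial_x^{-1}n_l$ of the Yajima--Oikawa hierarchy
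with $N-2$ short waves \cite{SS}. Hierarchies with rational symbols of this
kind are treated in \cite{Kr}.

\medskip
\textbf{Theorem 4}: \textit{As $\epsilon\to0$, the flows (\ref{flows})
converge to}
\begin{equation}
u_{i,t_k}=(\Omega_k(u_i))_x,\qquad A_{t_k}=(\Omega_k(A))_x.  \label{less}
\end{equation}
\textit{These flows are bi-Hamiltonian with respect to $P_1$ and $Q_1$. The
$2N-3$ parameters of $\mu$ obey the dispersionless Yajima--Oikawa hierarchy}
\begin{equation}
\mu_{t_k}=\Omega_{k,p}\,\mu_x-\Omega_{k,x}\,\mu_p.  \label{dlax}
\end{equation}
\textit{The remaining $(N-2)(N-3)/2$ fields obey}
\begin{equation}
\vartheta_{lm}(\partial_{t_k})=
\frac{\Omega_k(a_l)-\Omega_k(a_m)}{a_l-a_m}\,\vartheta_{lm}(\partial_x),
\qquad l<m.  \label{angles}
\end{equation}

\textbf{Proof}: Convergence was shown in the proof of Theorem 3. Formula
(\ref{less}) follows from Lemma 4 and (\ref{P1}), because $\tr S_k=0$ for
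$k\geq1$. Both Hamiltonian forms in (\ref{flows}) pass to the limit by
Theorem 1.

Conjugate the equation for $A$ by $O$. Its off-diagonal part is
(\ref{angles}), and its diagonal part is $a_{l,t_k}=(\Omega_k(a_l))_x$. Now
divide the difference of the two sides of (\ref{dlax}) by $\mu$. The result
is rational in $p$, with at most simple poles at $u_i$ and $a_l$. The
residues vanish by the equations for $u_i$ and $a_l$. The result also
vanishes at infinity, since in (\ref{dlax}) one may replace $\Omega_k$ by
$\Omega_k-\mu^{k/2}=O(p^{-1})$. So it is zero. $\square$

\medskip
For $k=2$ we obtain scalar and matrix Hopf equations (cf. \cite{Hopf}),
coupled through $w$:
\begin{equation}
u_{i,t}=(u_i^2-2w)_x,\qquad A_t=(A^2-2wI)_x.  \label{hopf}
\end{equation}

\subsection{Eigenvalues of the Dispersionless Pencil}

Let $g_1,g_2,g_3$ be the leading coefficients of $P_1,Q_1,R$. The matrices
$g_1$ and $g_3=(\Phi^*\Phi)^{-1}$ are invertible. The \emph{eigenvalues} of
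the pair $(P_1,Q_1)$ are the $n$ roots of $\det(g_2-\nu g_1)$. We call the
pair \emph{semisimple} if they are distinct at a generic point. Constant
eigenvalues are allowed.

At a constant $C$ the operator $\Pi$ acts on multiples of $e^{kx/\epsilon}$
by its symbol
\begin{equation}
\sigma(k)=k(g_2-\nu g_1)+k^2h+k^3g_3,  \label{symbol}
\end{equation}
where $h$ is the leading coefficient of $Q_2$. The polynomial
\begin{equation}
\Delta(k,\nu)=\det\big(k^{-1}g_3^{-1}\sigma(k)\big)  \label{Delta}
\end{equation}
is monic of degree $2n$ in $k$. The eigenvalues are the roots of
$\Delta(0,\nu)$.

\medskip
\textbf{Theorem 5}: \textit{At a generic point the eigenvalues of $(P_1,Q_1)$
are the reciprocals of the $2N-3$ critical values of $\mu$, which are
functionally independent, and zero with multiplicity $(N-2)(N-3)/2$. For
$N=3,4$ the pair is semisimple and system (\ref{hopf}) is semi-Hamiltonian.
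For $N\geq5$ system (\ref{hopf}) is nondiagonalizable.}

\textbf{Proof}: By Lemma 1 the parameters $w,\gamma_l,a_l$ in (\ref{yo}) are
independent. For generic $a_l$ and small $\gamma_l$, the critical points
$p_j$ of $\mu$ are close to $0$ and to $a_l\pm(\gamma_l/2a_l)^{1/2}$. So the
$n$ numbers $2p_j$ and $a_l+a_m$, $l<m$, are generically distinct. A
variation of (\ref{yo}) is a polynomial of degree at most $2N-4$ divided by
$\det(p-A)^2$. If it vanishes at all $2N-3$ points $p_j$, it is zero. Hence
the critical values $\mu_j=\mu(p_j)$ are local coordinates on the family
(\ref{yo}).

Let $\kappa_1,\dots,\kappa_N$ be the eigenvalues of $D+\lambda C$. For
generic $C$ and large $\lambda$ the $2n$ differences $\kappa_i-\kappa_j$ are
distinct. By Lemma 3(c), the eigenvectors of $\ad(D+\lambda C)$ give nonzero
null vectors of $\sigma(\kappa_i-\kappa_j)$. Therefore
\begin{equation*}
\Delta(k,\nu)=\prod_{i\neq j}(k-\kappa_i+\kappa_j).
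\end{equation*}
By (\ref{curve}), the $\kappa_i/\lambda$ are the solutions of $\mu(p)=1/\nu$.
So the nonzero roots of $\Delta(0,\nu)$ are the $1/\mu_j$, and they are
simple. The other $n-(2N-3)=(N-2)(N-3)/2$ roots are zero. For $N\leq4$ all
roots are therefore distinct.

By (\ref{dlax}) and (\ref{angles}), system (\ref{hopf}) has the
characteristic covectors $d\mu_j$ and $\vartheta_{lm}$, with the distinct
velocities $2p_j$ and $a_l+a_m$. For $N=3$ there are no $\vartheta_{lm}$, and
for $N=4$ the only one is closed. So the system is diagonalizable and
Hamiltonian, hence semi-Hamiltonian \cite{Tsar}. For $N\geq5$
\begin{equation*}
\vartheta_{12}\wedge d\vartheta_{12}=
-\sum_{l\geq3}\vartheta_{12}\wedge\vartheta_{1l}\wedge\vartheta_{l2}\neq0,
\end{equation*}
so the velocity $a_1+a_2$ has no Riemann invariant. $\square$

\section{Other Dispersionful Versions: an Obstruction for $N\geq5$}
\label{sec:other}

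The loss of semisimplicity for $N\geq5$ is not caused by the choice of
(\ref{lax}). In this Section a \emph{dispersionful version} is any operator
$P_2=Q_1+\epsilon Q_2+\epsilon^2R$ such that $P_2-\nu P_1$ is Hamiltonian for
all $\epsilon,\nu$. Here $Q_1,Q_2$ are arbitrary homogeneous differential
operators of degrees $1,2$, with coefficients holomorphic on an open set
$\mathcal{U}$ of regular matrices. No Lax pair is assumed.

\medskip
\textbf{Theorem 6}: \textit{A dispersionful version with a semisimple pair
$(P_1,Q_1)$ exists if and only if $N\leq4$.}

\medskip
Existence follows from Theorems 1 and 5. For the converse we recover a
spectral curve from the Jacobi identity and count the poles of a rational
function built from it. Two known ideas are used. The roots of the symbol are
invariants of a pencil, as in the theory of central invariants \cite{DLZ}.
The kernel of a Poisson pencil is a Lie algebra (see \cite{BI} for finite
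dimensions).

We keep the notation $\Pi=\epsilon(P_2-\nu P_1)$, (\ref{symbol}) and
(\ref{Delta}), and shrink $\mathcal{U}$ whenever needed. The $u_i$ are
independent functions. So we may assume that the differences $u_i-u_j$,
$i\neq j$, are distinct, and that three of them add up to zero only for the
\emph{triangles} $(ij),(jl),(li)$.

\subsection{The Dispersion Relation}

Let $\Pi'[X]$ be the derivative of $\Pi$ along a variation $X(x)$ of $C$.
Define a bidifferential operator $B$ by
\begin{equation*}
\int B(\varphi_1,\varphi_2)\cdot X\,dx=\int\varphi_1\cdot\Pi'[X]\varphi_2\,dx
\end{equation*}
for compactly supported $X$. The Jacobi identity states that the cyclic sum
of $\int\varphi_1\cdot\Pi'[\Pi\varphi_3]\varphi_2\,dx$ vanishes
\cite[Section 7.1]{Olver}. Take $\varphi_3$ with compact support and
integrate by parts. This expresses $\Pi B(\varphi_1,\varphi_2)$ as a sum of
terms, each containing $\Pi\varphi_1$ or $\Pi\varphi_2$. Hence
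\begin{equation}
\Pi\varphi_1=\Pi\varphi_2=0\quad\Longrightarrow\quad
\Pi B(\varphi_1,\varphi_2)=0,  \label{lie}
\end{equation}
and this also holds for formal solutions.

Skew-symmetry gives $\sigma(-k)^T=-\sigma(k)$. So if $k$ is a simple root of
$\det\sigma$ and $\xi_\pm$ are nonzero null vectors of $\sigma(\pm k)$, then
\begin{equation}
\xi_+^T\sigma(-k)=0,\qquad\xi_+^T\sigma_k(-k)\,\xi_-\neq0,  \label{simple}
\end{equation}
where $\sigma_k=\partial\sigma/\partial k$.

\medskip
\textbf{Lemma 5}: \textit{For large $\lambda$ there are functions
$\kappa_i(C,\lambda)$, with $\kappa_i/\lambda$ holomorphic in $C$ and
$1/\lambda$, such that}
\begin{equation*}
\Delta(k,\nu)=\prod_{i\neq j}(k-\kappa_i+\kappa_j),\qquad\sum\kappa_i=0,\qquad
\kappa_i=\lambda\Big(u_i-\frac1N\tr C\Big)+O(1).
\end{equation*}

\textbf{Proof}: Take $\epsilon=1$ and $C$ constant. The matrix
$\lambda^{-3}\sigma(\lambda k)$ is polynomial in $1/\lambda$. At
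$1/\lambda=0$ it is the symbol $\sigma^\infty$ of $\Pi^\infty=R-P_1$. By
Lemma 3(c) with $D=0$, the covector $\xi_{ij}=\pi(E_{ij}+E_{ji})$ is a
nonzero null vector of $\sigma^\infty(u_i-u_j)$. This accounts for all $2n$
nonzero roots of $\det\sigma^\infty$, so they are simple. Thus $\Delta$ has
simple roots $k_{ij}=-k_{ji}=\lambda(u_i-u_j)+O(1)$, with null vectors tending
to $\xi_{ij}$.

Let $i,j,l$ be distinct, and let $\varphi_1,\varphi_2$ be the corresponding
exponential solutions for $k_{ij},k_{jl}$. Then
$B(\varphi_1,\varphi_2)=\beta e^{(k_{ij}+k_{jl})x}$ with a constant covector
$\beta$. By homogeneity $\lambda^{-3}\beta$ tends to the analogous covector
$\beta^\infty$ for $\Pi^\infty$. We claim that $\beta^\infty\neq0$.

For $X\in T$ put $\tilde X=Xe^{(u_l-u_i)x}$. Then
\begin{equation*}
\beta^\infty\cdot X=\xi_{ij}e^{(u_i-u_j)x}\cdot
(\Pi^\infty)'[\tilde X]\,\xi_{jl}e^{(u_j-u_l)x}.
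\end{equation*}
The matrix $M=E_{jl}e^{(u_j-u_l)x}$ solves $M_x=[C,M]$. Its variation along
$\tilde X$ obeys
\begin{equation*}
\delta M_x=[C,\delta M]+[X,E_{jl}]e^{(u_j-u_i)x}.
\end{equation*}
Only the $(j,i)$ entry is resonant. So we can take
\begin{equation*}
\delta M=(-X_{li}\,xE_{ji}+\mathrm{const})\,e^{(u_j-u_i)x}.
\end{equation*}
Linearize the identity $\Pi^\infty\pi(M+M^\dagger)=0$ of Lemma 3(c), and pair
it with $\xi_{ij}e^{(u_i-u_j)x}$. By the first relation in (\ref{simple}),
\begin{equation*}
\beta^\infty\cdot X=X_{li}\;\xi_{ij}^T\sigma_k^\infty(u_j-u_i)\,\xi_{ij}.
\end{equation*}
The second factor is nonzero by (\ref{simple}). The first one,
$X_{li}=\frac12\xi_{il}\cdot X$, does not vanish identically on $T$. This
proves the claim.

By (\ref{lie}), $k_{ij}+k_{jl}$ is a root of $\det\sigma$ for large
$\lambda$. Its asymptotics identify it as $k_{il}$. It remains to put
$\kappa_i=\frac1N\sum_{j\neq i}k_{ij}$. $\square$

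\medskip
\textbf{Lemma 6}: \textit{For fixed $\nu$, a simple nonzero root $k(C)$ of
$\det\sigma$ is a Casimir density of the dispersionless pencil:
$(Q_1-\nu P_1)\,dk=0$.}

\textbf{Proof}: Along an arbitrary curve $C(x)$ we have
$\Pi=\sum_mc_m(x,\epsilon)(\epsilon\partial_x)^m$, where the $c_m$ are
polynomial in $\epsilon$ and $\sum c_m(x,0)k^m=\sigma(k)$. Since the roots
$\pm k$ are simple, the equation $\Pi\varphi=0$ has formal WKB solutions
\begin{equation*}
\varphi_\pm=\exp\Big(\pm\frac1\epsilon\int k\,dx\Big)
\big(\xi_\pm(x)+O(\epsilon)\big),\qquad\xi_\pm\neq0.
\end{equation*}
Lagrange's identity for the skew-adjoint operator $\Pi$ shows that
\begin{equation*}
\sum_m\ \sum_{a+b=m-1}\big((-\epsilon\partial_x)^a(\varphi_+^Tc_m)\big)\,
(\epsilon\partial_x)^b\varphi_-
\end{equation*}
does not depend on $x$. Its leading term $\alpha=\xi_+^T\sigma_k(-k)\xi_-$ is
therefore a constant, and $\alpha\neq0$ by (\ref{simple}).

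In $B(\varphi_+,\varphi_-)$ the exponentials cancel, and each $x$-derivative
of $C$ in $\Pi$ carries a factor $\epsilon$. So the leading term of
$B(\varphi_+,\varphi_-)$ is $\xi_+^T(d\sigma)(-k)\xi_-$, where $d$ acts on
the coefficients of $\sigma$. Differentiating the null vector equation for
$\sigma(-k(C))$ with respect to $C$ shows that this term equals
$\alpha\,dk$. The lowest order of (\ref{lie}) in $\epsilon$ now gives the
result. $\square$

\subsection{Proof of the Obstruction}

Suppose that the eigenvalues $\nu_1,\dots,\nu_n$ are distinct on
$\mathcal{U}$. For compatible Dubrovin--Novikov operators the affinor
$g_2g_1^{-1}$ has zero Nijenhuis tensor \cite{Fer}. (If $g_2$ is degenerate,
first add a constant multiple of $g_1$.) Hence there are local coordinates in
which each $\nu_l$ depends only on the $l$th coordinate. Consider the
one-form
\begin{equation*}
\Theta=\sum_{i=1}^N\frac{d\kappa_i}{\Gamma_i},\qquad
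\Gamma_i=\prod_{m\neq i}(\kappa_i-\kappa_m),
\end{equation*}
where $d$ is taken at fixed $\nu$. By Lemma 5 and the identity
$\sum1/\Gamma_i=0$,
\begin{equation*}
\Theta=\lambda^{2-N}\left(\sum_i\frac{du_i}{\prod_{m\neq i}(u_i-u_m)}
+O(\lambda^{-1})\right).
\end{equation*}
The leading form is nonzero, because the $du_i$ are independent. Choose a
coordinate vector field $\partial_j$ on which it does not vanish, and put
\begin{equation*}
\mathcal{R}(\nu)=\Theta(\partial_j)^2.
\end{equation*}

\emph{The function $\mathcal{R}$ is rational in $\nu$.} Analytic continuation
along a loop permutes the roots $k_{ij}$ of $\Delta$ and preserves the linear
relations between them. By our choice of $\mathcal{U}$, it sends opposite
pairs to opposite pairs and triangles to triangles. These relations define
the root lattice $A_{N-1}$, so the permutation is an automorphism of this
root system. Such automorphisms are permutations of the indices combined with
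a common sign. Hence $\Theta$ changes at most by a sign. So $\mathcal{R}$ is
algebraic and single-valued, that is, rational. It has a zero of order
exactly $N-2$ at infinity.

We now locate its poles. They can only lie at zeros $\nu_*(C)$ of the
discriminant of $\Delta$ in $k$. After shrinking $\mathcal{U}$, these zeros
are holomorphic and do not meet. Since $\Delta$ is monic, the $\kappa_i$ are
bounded near $\nu_*$. They have convergent Puiseux expansions
\begin{equation}
\kappa_i=\sum_{s\geq0}\kappa_{i,s}(C)\,(\nu-\nu_*(C))^s  \label{puis}
\end{equation}
with holomorphic coefficients. Also
\begin{equation*}
\prod_{i<m}(\kappa_i-\kappa_m)^2=\pm\Delta(0,\nu)
=\pm\frac{\det g_1}{\det g_3}\prod_l(\nu-\nu_l).
\end{equation*}
So $1/\Gamma_i$ is locally bounded away from the eigenvalues, and
\begin{equation}
1/\Gamma_i=O(|\nu-\nu_l|^{-1/2})\qquad\text{near }\nu_l.  \label{est}
\end{equation}
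There are three cases.

1. \emph{$\nu_*$ is not an eigenvalue.} Then $g_2-\nu g_1$ is invertible near
$\nu_*$. By Lemma 6, the second derivatives of $\kappa_i$ in $C$ are linear
combinations of its first derivatives, with coefficients holomorphic near
$\nu_*$. If (\ref{puis}) contains non-integer exponents, let $s$ be the least
one. The terms of order $s-2$ give
$s(s-1)\kappa_{i,s}\,d\nu_*\otimes d\nu_*=0$. So either $\nu_*$ is constant
or $\kappa_i$ is holomorphic. In both cases $d\kappa_i$ is bounded, and
$\mathcal{R}$ has no pole.

2. \emph{$\nu_*=\nu_l$ with $l\neq j$.} Since $\partial_j\nu_l=0$, we have
$\partial_j\kappa_i=\partial_j\kappa_{i,0}+o(1)$. Group together the indices
$i$ with the same function $\kappa_{i,0}$. We may assume that different
functions $\kappa_{i,0}$ take different values on $\mathcal{U}$. The sum of
$1/\Gamma_i$ over a group is bounded, because it equals
$\frac1{2\pi i}\oint\prod_m(\kappa-\kappa_m)^{-1}d\kappa$ over a fixed small
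circle. With (\ref{est}) this gives
$\Theta(\partial_j)=o(|\nu-\nu_l|^{-1/2})$. Again $\mathcal{R}$ has no pole.

3. \emph{$\nu_*=\nu_j$.} By (\ref{puis}),
$\partial_j\kappa_i=o(|\nu-\nu_j|^{-1})$. With (\ref{est}) this gives
$\mathcal{R}=o(|\nu-\nu_j|^{-3})$. So the pole has order at most $2$.

Thus the nonzero rational function $\mathcal{R}$ has at most two poles,
counted with multiplicity, and a zero of order $N-2$. Hence $N\leq4$, and
Theorem 6 is proved. $\square$

\section{Conclusion}

For every $N\geq3$ and every metric with isotropic unit, the bi-Hamiltonian
hierarchy (\ref{flows}) connects two families of hydrodynamic type systems:

1. at $\epsilon=\infty$, the complete WDVV equations
\begin{equation*}
C_{t_k}=\partial_xZ(y_k),\qquad k=2,\dots,N-1;
\end{equation*}

2. at $\epsilon=0$, the extended dispersionless Yajima--Oikawa hierarchy
\begin{equation*}
u_{i,t_k}=(\Omega_k(u_i))_x,\qquad A_{t_k}=(\Omega_k(A))_x.
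\end{equation*}

The second family always has $2N-3$ Riemann invariants which form a closed
subsystem. For $N=3$ they exhaust the fields, and this is the situation of
\cite{PS}. For $N=4$ one angle completes them to a six-component
semi-Hamiltonian system. By Theorem 6 these are the only dimensions in which
a dispersionful version can have a semisimple dispersionless pencil.

We have not treated the case $\eta_{11}\neq0$, where the known first order
operators are nonlocal \cite{VV,LOV}. Nonlocal lower order terms are also
outside the scope of Theorem 6.

\end{document}
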